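\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Mg}{\mathfrak{M}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{The moduli space of entire maximal graphs with isolated singularities in the Lorentz-Minkowski space $\LL^{m+1}$}
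\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m\ge2$ we determine the moduli space $\Mg_n$ of marked entire maximal graphs in $\LL^{m+1}$ with $n+1\ge2$ singular points and horizontal end. The graphs depend real analytically on their singular points and their flux at infinity. Using weighted fluxes at the singular points, we construct an analytic diffeomorphism from $\Mg_n$ onto $\Conf_{n+1}(\R^m)\times(\R^*)^{n+1}\times\R$. Thus $\Mg_n$ has exactly $2^{n+1}$ components, each diffeomorphic to $\Conf_{n+1}(\R^m)\times\R^{n+2}$, and the space of unmarked graphs has $n+2$ components.

For $m=2$, Fern\'andez, L\'opez and Souam gave $\Mg_n$ two differentiable structures, one from the singular points and one from the Weierstrass data, and asked whether they agree. We prove that they do.
\end{abstract}

\section{Introduction}

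Spacelike hypersurfaces of $\LL^{m+1}$ with zero mean curvature are called maximal. They are the critical points of the area, and also the graphs of the potentials of Born--Infeld electrostatics. By the theorems of Calabi \cite{Ca} and Cheng and Yau \cite{CY}, an entire maximal graph without singularities is a hyperplane. Many examples appear once finitely many singular points are allowed. Near each of these points the graph is asymptotic to a half light cone \cite{Ko,Ec}, and at infinity to a hyperplane or a half catenoid \cite{Kl,HY}. Klyachin \cite{Kl} proved that such a graph is determined by its singular points and its flux at infinity, and that these data can be prescribed. His theorem does not tell whether a prescribed point is actually singular, nor which way it points.

The moduli problem was taken up for $m=2$ by Fern\'andez, L\'opez and Souam \cite{FLS}. Let $\Mg_n$ be the space of entire maximal graphs with horizontal end and $n+1$ ordered singular points. Their main theorem says that the singular points and the logarithmic growth identify $\Mg_n$ with an open subset of $\R^{3n+4}$. This subset is not determined there. The proof uses the Weierstrass representation, which gives $\Mg_n$ a second differentiable structure, and the authors leave open whether the two structures coincide. Fern\'andez \cite{Fe} later showed that each conformal structure carries exactly $2^n$ graphs up to similarity, and stated a count of components which we discuss after Corollary \ref{co:quot}.

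One may also try to prescribe the fluxes, or charges, at the singular points; see \cite{KM,BCF,BIMM}. Chen, Wang and Zhou \cite{CWZ} recently did so for entire graphs in all dimensions when the charges have the same sign, and for mixed signs under a separation condition when $m\ge3$. They point to the relation between the charges and the heights of the singular points as an unresolved matter. To our knowledge, for $m\ge3$ neither the topology of the moduli space nor the differentiable dependence of the graphs on their singular points was known.

Here we describe the moduli space completely, in every dimension. Write $\Conf_{n+1}(\R^m)$ for the space of $(n+1)$-tuples of distinct points of $\R^m$, and $\R^*=\R\setminus\{0\}$.

The contents are arranged as follows. Section \ref{sec:prelim} collects the preliminary results. Among them is the observation that for $m\ge3$ a complete maximal immersion with finitely many singular points is an entire graph, with no embeddedness assumption.

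Section \ref{sec:analysis} contains the analysis that replaces the Weierstrass representation. The equation degenerates at the singular points, and for $m\geq 3$ no conformal parameter is available. A blow-up by Lorentz boosts shows that the equation is uniformly elliptic with respect to an asymptotically hyperbolic metric. We deduce:
\begin{quote}
{\em Entire maximal graphs with $n+1$ singular points depend real analytically on these points and on the flux at infinity.}
\end{quote}

In Section \ref{sec:moduli} we prove the main results:
\begin{quote}
{\em For all $m\ge2$ and $n\ge1$, the singular points and the flux at infinity identify $\Mg_n$ with an open dense subset of $\{(q_0,\dots,q_n,c): q_i-q_j\ne0 \mbox{ is spacelike for } i\ne j\}$. The horizontal positions of the singular points, their weighted fluxes and their mean height define a real analytic diffeomorphism
$$\Mg_n\longrightarrow\Conf_{n+1}(\R^m)\times(\R^*)^{n+1}\times\R .$$
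In particular, two marked graphs can be deformed into each other if and only if their corresponding singularities point the same way. For $m=2$ the weights can be omitted, and the two differentiable structures of \cite{FLS} coincide.}
\end{quote}

\section{Notations and preliminary results}\label{sec:prelim}

Throughout, $m\ge2$ and $\LL^{m+1}$ is $\R^m\times\R$ with the metric $\langle\,,\rangle=|dx|^2-dt^2$. We write $\omega$ for the area of $\Sp^{m-1}$ and $\nn$ for the outer normal of a sphere in $\R^m$. A {\em solution} in an open subset of $\R^m$ is a smooth function $u$ with $|Du|<1$ and
$$\mathcal Mu:=\Div V(Du)=0,\qquad V(\xi)=\frac{\xi}{\sqrt{1-|\xi|^2}} .$$
Equivalently, $\mathcal Qu:=(1-|Du|^2)\Delta u+D^2u(Du,Du)=0$. Since $DV\ge I$, we have
\begin{equation}\label{eq:mono}
(V(\xi)-V(\xi'))\cdot(\xi-\xi')\ge|\xi-\xi'|^2 .
\end{equation}
The difference $v$ of two solutions satisfies a linear equation
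\begin{equation}\label{eq:lin}
\Div(A\,Dv)=0,\qquad A \mbox{ smooth, symmetric and positive definite,}
\end{equation}
where $A\,Dv$ is the difference of the two fields $V(Du)$. The same holds for the derivative of a family of solutions, with $A=DV(Du)$. In particular, the comparison principle and the strong maximum principle are available.

The {\em flux} of $v$ at an isolated point of the complement of its domain is $\omega^{-1}\int A\,Dv\cdot\nn$, taken over a small sphere about the point. The flux of a solution $u$ is defined in the same way with $V(Du)$. The radial solution with flux $a$ at the origin is the catenoid $K_a(|x|)$, where
$$K_a(r)=\int_0^r\frac{a\,ds}{\sqrt{a^2+s^{2m-2}}}.$$
For $r>0$, $a\mapsto K_a(r)$ is an increasing bijection from $\R$ onto $(-r,r)$. Moreover $K_a(r)=o(r)$ as $r\to\infty$, and for $a>0$
\begin{equation}\label{eq:cat}
r-K_a(r)\sim\frac{r^{2m-1}}{(4m-2)a^2}\qquad(r\to0).
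\end{equation}

\subsection{Limits of solutions and isolated singularities}

We call $u$ a {\em limit of solutions} in $\Omega$ if it is a locally uniform limit of functions $u_\nu$ which, on each relatively compact open subset of $\Omega$, are solutions for large $\nu$. A {\em light segment} of $u$ is a nontrivial segment along which $u$ is affine with slope $\pm1$.

\begin{theorem}[Bartnik--Simon {\cite[Theorem 4.1, Lemma 1.3, Theorem 3.2]{BS}}]\label{th:BS}
\mbox{}
\begin{enumerate}[(a)]
\item Let $\Omega$ be a ball minus a finite set. Every function on $\partial\Omega$ with Lipschitz constant less than $1$ extends continuously to a solution in $\Omega$.
\item A light segment of a limit of solutions in an open set $\Omega$ extends, as a light segment, in both directions until it leaves $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ecker \cite{Ec}]\label{th:Ec}
Let $u$ be continuous near $x_0$ and a solution away from $x_0$. Either $u$ is a solution near $x_0$, or $(u(x)-u(x_0))/|x-x_0|$ tends to $1$ or to $-1$ as $x\to x_0$.
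\end{theorem}

In the last two cases $x_0$ is {\em singular}, and is said to point {\em downwards} or {\em upwards}, respectively. The next lemma is a standard consequence of the gradient estimates of \cite{CY,Ba}. We recall the argument.

\begin{lemma}\label{le:comp}
Let $u=\lim u_\nu$ be a limit of solutions in $\Omega$. If $x_0\in\Omega$ lies on no light segment, then $u$ is a solution near $x_0$ and the convergence is smooth there.
\end{lemma}

\begin{proof}
Choose small $R,\epsilon>0$ with $u<u(x_0)+R-2\epsilon$ on $\partial B_R(x_0)$, and put $q=(x_0,t_0)$, $t_0=u(x_0)-\epsilon$. For large $\nu$, the part of the graph of $u_\nu|_{B_R(x_0)}$ inside the future cone of $q$ stays away from the boundary. On it consider the position vector $X$, the future unit normal $N$, the second fundamental form $II$, and the functions $\zeta=-\langle X-q,X-q\rangle$ and $w=(1-|Du_\nu|^2)^{-1/2}$. In the induced metric,
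$$\Delta\zeta=-2m,\qquad \Delta w=|II|^2w,\qquad|\nabla w|^2\le\tfrac{m-1}m|II|^2w^2 ,$$
so $\Delta\log w\ge\frac1{m-1}|\nabla\log w|^2$. At a maximum of $\zeta^mw$ this gives $|\nabla\zeta|^2\le2m(m-1)\zeta$. As $|\nabla\zeta|^2=4\langle X-q,N\rangle^2-4\zeta$, the hyperbolic distance between $N$ and $(X-q)/\sqrt\zeta$ is bounded at that point, whence $w\le C(t-t_0)/\sqrt\zeta$ there. Thus $\zeta^mw$ is bounded independently of $\nu$. So is $w$ near $x_0$, and elliptic estimates finish the proof.
\end{proof}

\subsection{Global behaviour of entire maximal graphs}

Put $\Gamma(r)=\log r$ if $m=2$, and $\Gamma(r)=-r^{2-m}/(m-2)$ if $m\ge3$. The following is a weak form of \cite[Theorem 1.1]{HY}.

\begin{theorem}[Hong--Yuan]\label{th:HY}
If $u$ is a solution outside a compact set, then $Du$ has a limit at infinity, of norm less than $1$. If this limit is zero, there are $b,c\in\R$ such that
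\begin{equation}\label{eq:end}
u=b+c\,\Gamma(|x|)+O(|x|^{3/2-m}),
\end{equation}
and the expansion can be differentiated any number of times.
\end{theorem}

When (\ref{eq:end}) holds we say that the end is {\em horizontal}, and call $c$ the {\em flux at infinity}. It is the sum of the fluxes at the singular points, and for $m=2$ it is the logarithmic growth.

An {\em entire maximal graph} will mean the graph of a function $u\in C(\R^m)$ that is a solution outside a finite set. Such a function has Lipschitz constant at most $1$ and no light segments. Every timelike line meets the graph exactly once, so the notion is Lorentz invariant. By Theorem \ref{th:HY}, the end can always be made horizontal by a boost.

\begin{lemma}\label{le:max}
\mbox{}
\begin{enumerate}[(a)]
\item If $v$ is continuous near $x_0$, satisfies (\ref{eq:lin}) away from $x_0$ and has a strict local maximum at $x_0$, then its flux at $x_0$ is negative.
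\item Let $v\in C(\R^m)$ be nonconstant and satisfy (\ref{eq:lin}) outside a nonempty finite set $F$, with $A=I+O(|x|^{-1})$ at infinity. Assume that $v$ has a once differentiable expansion (\ref{eq:end}) with $c\le0$. Then $v$ attains its maximum at a point of $F$, and its flux at that point is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a small ball $B$ about $x_0$ and a smooth nondecreasing $\chi$ such that $\chi(v)$ equals $0$ near $\partial B$ and $1$ near $x_0$. The flux is $-\omega^{-1}\int_B\chi'(v)A\,Dv\cdot Dv<0$.

(b) For $s>\max_Fv$ and large $R$,
$$\int_{B_R\cap\{v>s\}}A\,Dv\cdot Dv=\int_{\partial B_R}(v-s)^+\big(cR^{1-m}+O(R^{1/2-m})\big)\le CR^{-1/2}\log R .$$
Hence $(v-s)^+$ is constant, and so zero. Therefore $v\le\max_Fv$, with strict inequality outside $F$ by the strong maximum principle. Now apply (a).
\end{proof}

Part (a) applies to a solution $u$ itself, with $A=(1-|Du|^2)^{-1/2}I$. Together with Theorem \ref{th:Ec}, it shows that {\em a point is downward pointing, upward pointing or regular according as its flux is positive, negative or zero.}

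Let $M$ be a connected $m$-manifold without boundary, and let $X:M\to\LL^{m+1}$ be continuous and a maximal immersion outside a finite set $F$. We call $X$ {\em complete} if every path in $M\setminus F$ that diverges in $M$ has infinite length. Entire maximal graphs are complete, by Theorem \ref{th:HY}. For $m=2$ the converse holds for embeddings \cite[Proposition 2.1]{FLS}. In higher dimensions this hypothesis is not needed.

\begin{proposition}\label{pr:complete}
If $m\ge3$ and $X$ is complete, then $X$ is a homeomorphism onto an entire maximal graph.
\end{proposition}

\begin{proof}
Let $Y:M\to\R^m$ be the horizontal component of $X$. Outside $F$ it is a local diffeomorphism which does not decrease lengths. Put $E=Y(F)$. The set $Y^{-1}(E)$ is closed and countable, so its complement $M'$ is connected and dense. A partial lift of a segment in $\R^m\setminus E$ has finite length. Hence it accumulates at a point of $M$, necessarily in $M'$, and can be continued. Thus $Y:M'\to\R^m\setminus E$ is a covering. It is a diffeomorphism, because $\R^m\setminus E$ is simply connected.

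Let $e\in E$ and $Y(q)=e$. There are arbitrarily small coordinate balls $U$ about $q$ with $e\notin Y(\partial U)$. If $B$ is a sufficiently small ball about $e$, then $Y^{-1}(B\setminus\{e\})$ is connected, meets $U$ and misses $\partial U$. So it lies in $U$, and by density $Y^{-1}(B)\subset\overline U$. Hence $Y^{-1}(e)=\{q\}$ and $Y^{-1}$ is continuous at $e$.
\end{proof}

\subsection{Existence and uniqueness with prescribed points}

We write $q_i=(x_i,h_i)\in\R^m\times\R$, $d_{ij}=|x_i-x_j|$, $F=\{x_0,\dots,x_n\}$ and
$$\cA=\{p=(q_0,\dots,q_n,c):\ c\in\R,\ |h_i-h_j|<d_{ij}\mbox{ for }i\ne j\}.$$
This is an open subset of $\R^{(m+1)(n+1)+1}$. The existence and uniqueness below are due to Klyachin \cite{Kl}. We give a proof, since we also need the estimate and the continuity, including at $c=0$.

\begin{theorem}\label{th:Kl}
Let $n\ge0$ and $p\in\cA$. There is a unique $u_p\in C(\R^m)$ which is a solution outside $F$, satisfies $u_p(x_i)=h_i$, and has a horizontal end with flux $c$. Moreover
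\begin{equation}\label{eq:bound}
|u_p(x)-K_c(|x-x_0|)|\le\max_i|h_i-K_c(d_{i0})| .
\end{equation}
The function $u_p$ depends continuously on $p$ in $C_{\rm loc}(\R^m)$, and its flux $a_i(p)$ at $x_i$ is continuous on $\cA$.
\end{theorem}

\begin{proof}
Uniqueness and (\ref{eq:bound}) follow from Lemma \ref{le:max}(b), applied to differences with both signs.

Put $K=K_c(|\cdot-x_0|)$, and let $\Lambda$ exceed the right-hand side of (\ref{eq:bound}). For $R$ large and $|\beta|\le\Lambda$, Theorem \ref{th:BS}(a) gives a solution $u$ in $B_R(x_0)\setminus F$ with values $h_i$ at $x_i$ and $K_c(R)+\beta$ on the sphere. By comparison, $|u-K|\le\Lambda$. By comparison and Lemma \ref{le:comp}, the total flux of $u$ is continuous in $\beta$. If $\beta=\Lambda$, then $v=u-K$ is less than $\Lambda$ inside the ball. Testing (\ref{eq:lin}) with a nondecreasing function of $v$ that is $0$ near $F$ and $1$ near the sphere, we see that the total flux of $u$ exceeds $c$. Likewise it is less than $c$ if $\beta=-\Lambda$. Choose $\beta$ so that it equals $c$.

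As $R\to\infty$, a subsequence of these solutions converges to a function $u=o(|x|)$. By Theorem \ref{th:BS}(b), a light segment of $u$ would extend to a ray or join two points of $F$. Both are impossible. By Lemma \ref{le:comp} the convergence is smooth outside $F$, and $u$ is the required solution. The same compactness argument, with (\ref{eq:bound}) and uniqueness, proves the continuity.
\end{proof}

\begin{definition}
For $n\ge1$, let $\Gg_n$ be the set of entire maximal graphs in $\LL^{m+1}$ with horizontal end and exactly $n+1$ singular points. Let $\Mg_n$ be the set of these graphs together with a mark, that is, an ordering $(q_0,\dots,q_n)$ of the singular points. Following \cite{FLS}, we denote by $\sg_1:\Mg_n\to\Gg_n$ the map that forgets the mark, and by $\sg_2:\Mg_n\to\cA$ the map whose value is $(q_0,\dots,q_n,c)$.
\end{definition}

By the above, $\sg_2$ is a bijection onto the open set
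$$\cA^*=\{p\in\cA:\ a_i(p)\ne0\mbox{ for all }i\}.$$
We give $\Mg_n$ the analytic structure of $\cA^*$. By uniqueness, $a_i(p)=0$ if and only if $q_i$ lies on the graph determined by $c$ and the other $n$ points.

\section{Deformations of the singularities and of the end}\label{sec:analysis}

The goal of this section is Theorem \ref{th:analytic}. We solve the Dirichlet problem near a singular point and near the end, with analytic dependence on the data, and then match the pieces. Fix $\alpha\in(0,1)$.

\subsection{The equation near a singular point}

Let $u$ define an entire maximal graph $G$ with a downward pointing singularity at the origin, $u(0)=0$. Take $R<1$ so small that $u>0$ is a solution on $\overline B_R\setminus\{0\}$. We identify this set with $C_R=(0,R]\times\Sp^{m-1}$ through polar coordinates $(r,\theta)$. Put
$$k=m-1,\qquad y=r^k,\qquad\partial=r\,\partial_r,\qquad u=r-r^{2k+1}f .$$
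In this subsection and the next, $\nabla$, $\Div$ and $\Delta$ refer to the round sphere, and $\mathcal Dg=(\partial g,\,y\nabla g)$. Set
$$P=(2k+1)f+\partial f,\qquad Q=y\nabla f,\qquad Z=2P-y^2P^2-|Q|^2 .$$
The radial and tangential parts of $Du$ are $1-y^2P$ and $-yQ$. Hence $1-|Du|^2=y^2Z$, and for any $f$ with $Z>0$,
$$ry\,\mathcal Mu=\partial\Big(\frac{1-y^2P}{\sqrt Z}\Big)-y\Div\Big(\frac Q{\sqrt Z}\Big)=-Z^{-3/2}\cN(f),$$
where
$$\cN(f)=\tfrac12(1-y^2P)\,\partial Z-\tfrac12\,Q\cdot y\nabla Z+Z\big(y^2\Delta f+\partial(y^2P)\big).$$
Using $\partial Q=kQ+y\nabla\partial f$ and $y\nabla P=(2k+1)Q+y\nabla\partial f$, we obtain
\begin{equation}\label{eq:N}
\cN(f)=\cL_ff+y^2\mathcal R(f).
\end{equation}
Here $\mathcal R(f)$ is a polynomial in $y^2$, $f$, $\mathcal Df$, $\partial^2f$, $y\nabla\partial f$ and $y^2\nabla^2f$, and
\begin{align*}
\cL_fg={}&\partial^2g+(2k+1)\partial g-2Q\cdot y\nabla\partial g+y^2\nabla^2g(Q,Q)\\
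&+Zy^2\Delta g-(3k+1)\,Q\cdot y\nabla g .
\end{align*}
With respect to $\mathcal D$, the principal symbol of $\cL_f$ is $(\xi_0-Q\cdot\xi)^2+Z|\xi|^2$.

About each $(r_*,\theta_*)\in C_R$, with $y_*=r_*^k$, we use the chart $(s,\eta)$ given by
\begin{equation}\label{eq:chart}
r=r_*s,\qquad\theta=y_*\eta+\sqrt{1-y_*^2|\eta|^2}\,\theta_*,
\end{equation}
where $\frac12\le s\le\min\{2,R/r_*\}$, $\eta\perp\theta_*$ and $|\eta|\le\frac12$. In these charts the metric $dr^2/r^2+d\theta^2/y^2$ is uniformly equivalent to the Euclidean one, with uniform bounds on all derivatives. We write $C^{j,\alpha}(C_R)$ for the space of functions whose $C^{j,\alpha}$ norms in the charts are uniformly bounded. Tensors on the sphere are measured by their components in the orthonormal frames obtained from the charts.

\begin{lemma}\label{le:blow}
The function $f$ belongs to $C^{j,\alpha}(C_R)$ for all $j$, and $\inf Z>0$.
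\end{lemma}

\begin{proof}
On $\partial B_R$ we have $0<u<R$. So $u$ lies between two catenoids $K_a$ with $a>0$, and by (\ref{eq:cat}) $f$ lies between two positive constants. Therefore, on the part of $G$ over $B_R$,
\begin{equation}\label{eq:trap}
t\ge0,\qquad C^{-1}t^{2m}\le\langle X,X\rangle\le Ct^{2m}.
\end{equation}

It suffices to prove that every sequence of charts with centres $(r_\nu,\theta_\nu)$, $r_\nu\to0$, has a subsequence on which the estimates hold uniformly. After rotations we may assume $\theta_\nu=(1,0,\dots,0)$. Write $x=(x^1,x')$, $\sigma=x^1+t$ and $\tau=x^1-t$, so that $\langle X,X\rangle=\sigma\tau+|x'|^2$. The map
$$\Lambda_\nu(\sigma,\tau,x')=(r_\nu^{-1}\sigma,\ r_\nu^{1-2m}\tau,\ r_\nu^{-m}x')$$
is a boost followed by the homothety of ratio $r_\nu^{-m}$. Hence $\Lambda_\nu G$ is an entire maximal graph through the origin. Since $\Lambda_\nu^{-1}\to0$, its other singular points tend to infinity. A subsequence converges to the graph $G_\infty$ of a limit of solutions in $\R^m\setminus\{0\}$. By (\ref{eq:trap}), on $G_\infty$ we have, with a new constant,
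\begin{equation}\label{eq:trap2}
\sigma\ge0,\qquad C^{-1}\sigma^{2m}\le\langle X,X\rangle\le C\sigma^{2m}.
\end{equation}

Suppose that $G_\infty$ contains a null segment through a point with $\sigma>0$. That point has $\langle X,X\rangle>0$, so the line containing the segment misses the origin. By Theorem \ref{th:BS}(b), the whole line lies in $G_\infty$. The affine function $\sigma$ is nonnegative on it, hence constant. A null line with constant $\sigma$ is parallel to the $\tau$-axis, so $\langle X,X\rangle$ is unbounded on it. This contradicts (\ref{eq:trap2}). By Lemma \ref{le:comp}, $G_\infty\cap\{\sigma>0\}$ is a smooth spacelike hypersurface and the convergence to it is smooth.

Complete the chart (\ref{eq:chart}) to coordinates $(s,\eta,\lambda)$ of $\LL^{m+1}$ by putting $t=r-r^{2m-1}\lambda$. Then $G$ is given by $\lambda=f(s,\eta)$. Written in these coordinates, $\Lambda_\nu$ converges smoothly to
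$$(s,\eta,\lambda)\longmapsto\big(2s,\ s^{2m-1}\lambda-\tfrac12s|\eta|^2,\ s\eta\big).$$
This is a diffeomorphism from $\{s>0\}$ onto $\{\sigma>0\}$. It sends the $\lambda$-lines to null lines, which are transverse to $G_\infty$. As $f$ is bounded, it follows that all derivatives of $f(s,\eta)$ are bounded along the subsequence.

Finally, consider $r_\nu^{1-2m}(t-u(x))=s^{2m-1}(f(s,\eta)-\lambda)$, transported by $\Lambda_\nu$. It vanishes on $\Lambda_\nu G$, and its differential there is bounded away from zero and uniformly timelike. The Lorentzian square of this differential is $r_\nu^{2-2m}(|Du|^2-1)=-s^{2k}Z$. So $Z$ is bounded below by a positive constant.
\end{proof}

\subsection{The linear problem}

Weighted spaces of the following kind are familiar from asymptotically hyperbolic geometry; compare \cite{GL}. For $0<\delta\le1$ let
$$\cY_\delta=y^\delta C^{0,\alpha}(C_R),\qquad\cX_\delta=\{g\in C^{2,\alpha}(C_R):\ \mathcal Dg\in y^\delta C^{1,\alpha}(C_R)\},$$
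with their natural Banach norms. Elements of $\cX_\delta$ need not vanish as $r\to0$. This matters, because the leading coefficient of $r-u$ changes under deformation.

Let $\cL g$ be a linear combination of $\partial^2g$, $\partial g$, $y\nabla g$, $y\nabla\partial g$ and $y^2\nabla^2g$ with coefficients in $C^{0,\alpha}(C_R)$. We call $\cL$ {\em admissible} if it is uniformly elliptic in the charts, and the coefficients $A_0$ of $\partial^2$ and $B_0$ of $\partial$ satisfy $A_0>0$ and $B_0\ge kA_0$. By Lemma \ref{le:blow}, $\cL_f$ is admissible.

\begin{lemma}\label{le:linear}
For each admissible $\cL$ there is $\delta_0\in(0,1]$ with the following property. If $0<\delta<\delta_0$, $H\in\cY_\delta$ and $\varphi\in C^{2,\alpha}(\Sp^k)$, then the problem $\cL g=H$, $g|_{r=R}=\varphi$ has a unique bounded solution, and this solution belongs to $\cX_\delta$.
\end{lemma}

\begin{proof}
We have $\cL y^\mu=k\mu(k\mu A_0+B_0)y^\mu$. Thus, for some $\lambda>0$,
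$$\cL y^{-1}\le0,\qquad\cL y^\mu\ge\lambda\mu y^\mu\quad(0<\mu\le1).$$
Using $\epsilon y^{-1}$ as a barrier, we see that the maximum principle holds for bounded functions on open subsets of $C_R$, with no condition at $y=0$. This gives uniqueness.

Let $|H|\le Ny^\delta$. The solutions on $\{\epsilon\le r\le R\}$ that vanish at $r=\epsilon$ are bounded by $\sup|\varphi|+N(\lambda\delta)^{-1}(1-y^\delta)$. Letting $\epsilon\to0$ and using the Schauder estimates, we get a solution $g\in C^{2,\alpha}(C_R)$.

It remains to estimate the oscillation of $g$. Fix $\theta_0$. For $\rho\le R^k$ put $T_\rho=\{y<\rho,\ |\theta-\theta_0|<\rho\}$, where distances are measured in $\R^m$, and $O(\rho)=\osc_{T_\rho}g$. For $0<\gamma<2^{-k-2}$ consider
$$U=\{y<\gamma\rho,\ |\theta-\theta_0|<\rho/2\},\qquad b=1-\frac{8|\theta-\theta_0|^2}{\rho^2}+\frac y{\gamma\rho}.$$
On $U$ we have $\cL b\ge(\lambda/\gamma-C)\,y/\rho$, with $C$ depending only on $\cL$. Fix $\gamma$ so that $\cL b\ge0$. Observe that $b\le0$ on the lateral boundary of $U$, that $b\le2$ on its top $S=\overline U\cap\{y=\gamma\rho\}$, and that $b\ge\frac12$ on $T_{\gamma\rho}$.

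Replacing $g$ by $\pm g+{\rm const}$, we may assume that $\inf_{T_\rho}g=0$ and that $g\ge O(\rho)/2$ at the centre of $S$. The set $S$ is covered by a chain of charts contained in $T_\rho$, whose number is bounded in terms of $\gamma$. The Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} gives
$$g\ge4\kappa\,O(\rho)-CN\rho^\delta\quad\mbox{on }S,$$
where $\kappa\in(0,1)$ and $C$ depend only on $\cL$. The function
$$\underline g=2\kappa\,O(\rho)\,b-CN\rho^\delta-N(\lambda\delta)^{-1}(\rho^\delta-y^\delta)$$
satisfies $\cL\underline g\ge\cL g$ in $U$, and $\underline g\le g$ on the top and the lateral boundary. Hence $\underline g\le g$ in $U$, and
$$O(\gamma\rho)\le(1-\kappa)\,O(\rho)+C_\delta N\rho^\delta .$$
Choose $\delta_0$ with $\gamma^{\delta_0}>1-\kappa$. For $\delta<\delta_0$, iteration yields $O(\rho)\le C\rho^\delta$, uniformly in $\theta_0$. So the oscillation of $g$ in the chart centred at $(r_*,\theta_*)$ is at most $Cy_*^\delta$. The Schauder estimates for $g-g(r_*,\theta_*)$ now show that $g\in\cX_\delta$.
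\end{proof}

\subsection{Analytic dependence on the data}

\begin{proposition}\label{pr:local}
Let $u$ define an entire maximal graph with a singular point at the origin, and let $R$ be small enough. For $(\varphi,h)$ near $(u|_{\partial B_R},u(0))$ in $C^{2,\alpha}(\partial B_R)\times\R$, there is a solution in $B_R\setminus\{0\}$ with values $\varphi$ on $\partial B_R$ and $h$ at $0$. It depends analytically on $(\varphi,h)$ in $C(\overline B_R)$, and in $C^{2,\alpha}$ on each annulus $\{\epsilon\le|x|\le R\}$.
\end{proposition}

\begin{proof}
By a reflection and vertical translations, we may assume that the singularity points downwards and that $h=u(0)=0$. By (\ref{eq:N}) and Lemma \ref{le:blow}, $f$ is a bounded solution of $\cL_ff=-y^2\mathcal R(f)\in\cY_1$. Lemma \ref{le:linear} shows that $f\in\cX_{\delta_1}$ for some $\delta_1>0$.

Every monomial of $\cN$ contains a factor $y^2$ or a derivative of its argument. Hence $\cN:\cX_\delta\to\cY_\delta$ is a continuous polynomial map. Differentiating (\ref{eq:N}), we see that every coefficient of $d\cN(f)-\cL_f$ contains a factor $y^2$ or a derivative of $f$, and so lies in $\cY_{\delta_1}$. For small $R$ we can therefore write $d\cN(f)=\cL+e$, where $\cL$ is admissible and $e\in\cY_{\delta_1}$ acts by multiplication.

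Take $\delta<\delta_1$ for which Lemma \ref{le:linear} applies to $\cL$. Multiplication by $e$ is compact from $\cX_\delta$ to $\cY_\delta$. So
$$\cX_\delta\to\cY_\delta\times C^{2,\alpha}(\Sp^k),\qquad g\mapsto(d\cN(f)g,\ g|_{r=R})$$
is Fredholm of index zero. If $g$ is in its kernel, then $r^{2k+1}g$ satisfies (\ref{eq:lin}) in the punctured ball and vanishes at $0$ and on $\partial B_R$. By the maximum principle, $g=0$. The analytic inverse function theorem now solves $\cN=0$ for all nearby boundary values. The condition $\inf Z>0$ is open in $\cX_\delta$, so the resulting graphs are spacelike.
\end{proof}

On $\{|x|\ge R'\}$, let $C^{j,\alpha}_\mu$ be the usual weighted H\"older space of functions that are $O(|x|^\mu)$. Put $E=\R\oplus\R\,\Gamma\oplus C^{2,\alpha}_{3/2-m}$, and write $c(v)$ for the coefficient of $\Gamma$ in $v\in E$.

\begin{proposition}\label{pr:end}
Let $u$ have a horizontal end, and let $R'$ be large enough. For $(\varphi,c)$ near $(u|_{\partial B_{R'}},c(u))$ in $C^{2,\alpha}(\partial B_{R'})\times\R$, there is a solution in $E$ with boundary values $\varphi$ and flux $c$ at infinity. It depends analytically on $(\varphi,c)$, and is $u$ for the data of $u$.
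\end{proposition}

\begin{proof}
By (\ref{eq:end}), $u(R'x)/R'\to0$ in the space $E$ over $\{|x|\ge1\}$ as $R'\to\infty$. It is thus enough to invert near $0$ the polynomial map
$$E\to C^{0,\alpha}_{-1/2-m}\times C^{2,\alpha}(\partial B_1)\times\R,\qquad v\mapsto(\mathcal Qv,\ v|_{\partial B_1},\ c(v)).$$
It is well defined, because the cubic terms of $\mathcal Qv$ are $O(|x|^{2-3m})$. Its differential at $0$ is obtained by replacing $\mathcal Q$ with $\Delta$, and is injective by Green's identity.

For surjectivity, the Kelvin transform $z=x/|x|^2$ leads to a Dirichlet problem $\Delta\tilde v=O(|z|^{-3/2})$ in the unit ball. It has a solution with $\tilde v=\tilde v(0)+O(|z|^{1/2})$. By the Schauder estimates, the corresponding $v=\tilde v(0)|x|^{2-m}+O(|x|^{3/2-m})$ lies in $E$. Adding a multiple of $\Gamma(|x|)-\Gamma(1)$ adjusts $c(v)$.
\end{proof}

\begin{theorem}[Analytic dependence]\label{th:analytic}
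The fluxes $a_i$ are real analytic on $\cA^*$, and $(p,x)\mapsto u_p(x)$ is real analytic on $\{p\in\cA^*,\ x\ne x_0,\dots,x_n\}$.

Moreover, let $v$ be the derivative of $u_p$ in a direction $\dot p$ with $\dot x_i=0$ for all $i$. Then $v\in C(\R^m)$ satisfies (\ref{eq:lin}) outside $F$ with $A=DV(Du_p)$, and lies in $E$ near infinity. It has value $\dot h_i$ and flux $\dot a_i$ at $x_i$, and $c(v)=\dot c$.
\end{theorem}

\begin{proof}
Fix $p^*\in\cA^*$, with horizontal positions $x_i^*$, and put $u^*=u_{p^*}$. Choose $R$ and $R'$ as in Propositions \ref{pr:local} and \ref{pr:end}, so that the balls $\overline B_{2R}(x_i^*)$ are disjoint and contained in $B_{R'}$. Let
$$\Omega=B_{2R'}\setminus\bigcup_i\overline B_{R/2}(x_i^*),\qquad T_p(z)=z+\sum_i\chi_i(z)(x_i-x_i^*),$$
where $\chi_i\in C_c^\infty(B_{2R}(x_i^*))$ equals $1$ on $B_R(x_i^*)$. For $p$ near $p^*$, $T_p$ is a diffeomorphism of $\R^m$.

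For $w$ near $u^*$ in $C^{2,\alpha}(\overline\Omega)$, define a function $\mathcal U(p,w)$ as follows. On $\overline B_R(x_i^*)$ it is the solution of Proposition \ref{pr:local} with data $(w|_{\partial B_R(x_i^*)},h_i)$. On $\{|x|\ge R'\}$ it is the solution of Proposition \ref{pr:end} with data $(w|_{\partial B_{R'}},c)$. The map
$$\mathcal F(p,w)=\Big(\big[\mathcal Q(w\circ T_p^{-1})\big]\circ T_p,\ \ (w-\mathcal U(p,w))|_{\partial\Omega}\Big)$$
is analytic with values in $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$, and $\mathcal F(p^*,u^*)=0$.

The spheres forming $\partial\Omega$ are interior to the domain of $\mathcal U$. By interior estimates, $\dot w\mapsto(D_w\mathcal U)\dot w|_{\partial\Omega}$ is compact. So $D_w\mathcal F(p^*,u^*)$ is a compact perturbation of the Dirichlet problem for $d\mathcal Q(u^*)$, and has index zero.

Let $\dot w$ lie in its kernel. On each of the annuli where both are defined, $\dot w$ and $(D_w\mathcal U)\dot w$ satisfy the same equation (\ref{eq:lin}) and have the same boundary values. Hence they agree. Together they form a function $v\in C(\R^m)$ with $v(x_i^*)=0$ and $c(v)=0$. Lemma \ref{le:max}(b), applied to $\pm v$, gives $v=0$.

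The implicit function theorem now provides an analytic map $p\mapsto w_p$ with $\mathcal F(p,w_p)=0$. On each of the annuli $T_p$ is a translation, so $w_p$ and $\mathcal U(p,w_p)$ agree there by the comparison principle. By Theorem \ref{th:Kl}, together they form $u_p\circ T_p$. This proves the analyticity of $a_i$ and the assertions on $v$.

Finally, given $z\notin\{x_i^*\}$, we can choose $R$ and $R'$ so that $z\in\Omega$ and $T_p(z)=z$. Then $p\mapsto u_p(z)$ is analytic near $p^*$. Joint analyticity follows from $u_p(z+\xi)=u_{p-\xi}(z)$, where $p-\xi$ is obtained by replacing each $x_i$ with $x_i-\xi$.
\end{proof}

\section{The moduli space of entire maximal graphs}\label{sec:moduli}

From now on $n\ge1$.

\begin{definition}
For $p\in\cA$, let $\varepsilon_i$ be the sign of $a_i(p)$. The {\em weighted flux} at $q_i$ is
$$\psi_i(p)=a_i(p)\sum_{j\ne i}\frac{d_{ij}}{d_{ij}+\varepsilon_i(h_i-h_j)} .$$
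Writing $\mathbf x=(x_0,\dots,x_n)$ and $\bar h=\frac1{n+1}\sum h_i$, we define $\Psi,\Phi:\cA\to\Conf_{n+1}(\R^m)\times\R^{n+1}\times\R$ by
$$\Psi(p)=(\mathbf x,\psi_0,\dots,\psi_n,\bar h),\qquad\Phi(p)=(\mathbf x,a_0,\dots,a_n,\bar h).$$
\end{definition}

The function $\psi_i$ is continuous on $\cA$ and analytic on $\cA^*$. It has the sign of $a_i$, and $|\psi_i|\ge|a_i|/2$. The weights are chosen to blow up at the boundary of $\cA$ while retaining the following property.
\begin{quote}
$(*)$\quad For fixed $\mathbf x$, regard $\psi_i$ as a function of the independent variables $a_i$ and $h_i-h_j$, $j\ne i$. It is strictly increasing in $a_i$, with positive derivative where $a_i\neq0$, and nonincreasing in each $h_i-h_j$.
\end{quote}
This is the type of monotonicity used in the theory of $M$-functions \cite{Rh}.

\begin{theorem}[Main theorem]\label{th:main}
Let $m\ge2$ and $n\ge1$.
\begin{enumerate}[(i)]
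\item $\Psi$ is a homeomorphism from $\cA$ onto $\Conf_{n+1}(\R^m)\times\R^{n+1}\times\R$. In particular, $\sg_2(\Mg_n)=\cA^*$ is open and dense in $\cA$.
\item $\Psi\circ\sg_2$ is a real analytic diffeomorphism from $\Mg_n$ onto
$$\Conf_{n+1}(\R^m)\times(\R^*)^{n+1}\times\R .$$
Hence $\Mg_n$ has exactly $2^{n+1}$ components, one for each choice of directions of the singular points. Each is analytically diffeomorphic to $\Conf_{n+1}(\R^m)\times\R^{n+2}$.
\item $\Phi\circ\sg_2$ is a real analytic diffeomorphism from $\Mg_n$ onto an open subset of the space in (ii). If $m=2$, its image is the whole of that space.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: $\Psi$ and $\Phi$ are injective.} Suppose that $\Psi(p)=\Psi(p')$, with $c\le c'$, and put $v=u_p-u_{p'}$. If $v$ is not constant, Lemma \ref{le:max}(b) gives an index $i$ such that $v$ is maximal at $x_i$ and $a_i(p)<a_i(p')$. Then $h_i-h_j\ge h_i'-h_j'$ for all $j$, and $(*)$ yields $\psi_i(p)<\psi_i(p')$. So $v$ is constant. It is zero because $\bar h=\bar h'$, and $p=p'$. The same proof applies to $\Phi$.

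\medskip
{\em Step 2: their differentials are invertible on $\cA^*$.} Let $d\Psi(\dot p)=0$. Then $\dot{\mathbf x}=0$, and after a change of sign $\dot c\le0$. Let $v$ be as in Theorem \ref{th:analytic}. If $v$ is not constant, Lemma \ref{le:max}(b) gives $i$ with $\dot a_i<0$ and $\dot h_i\ge\dot h_j$ for all $j$. By $(*)$, $\dot\psi_i<0$, which is false. So $v$ is constant, and $\sum\dot h_i=0$ gives $v=0$ and $\dot p=0$. Again the proof applies to $\Phi$.

\medskip
{\em Step 3: $\Psi$ is proper.} Suppose that $\Psi(p_\nu)$ converges, and write $u_\nu=u_{p_\nu}$. The fluxes, their sum $c$, and the heights are bounded. Passing to a subsequence, $p_\nu$ converges to some $p\in\overline\cA$ with distinct $x_i$. By (\ref{eq:bound}), we may also assume that $u_\nu$ converges locally uniformly to a function $u=o(|x|)$. By Theorem \ref{th:BS}(b), every light segment of $u$ is contained in one that joins two points of $F$.

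Assume that $p\notin\cA$. Among the pairs $i\ne j$ with $h_j-h_i=d_{ij}$, choose one with $h_i$ minimal. Then no light segment descends from $x_i$, that is,
\begin{equation}\label{eq:nodesc}
u(x)>h_i-|x-x_i|\qquad(x\ne x_i).
\end{equation}
\begin{quote}
{\bf Claim:} $\liminf a_i(p_\nu)>0$.
\end{quote}
We adapt the barrier argument behind Theorem \ref{th:BS}(b). Let $z\in[x_i,x_j]$ be at distance $s>0$ from $x_i$, with $s$ so small that the closure of $B=B_{2s}(z)$ contains no other point of $F$. Then $u(z)=h_i+s$.

We have $u>u(z)-2s$ on $\partial B$. Indeed, equality at $x\in\partial B$ gives $u(x_j)-u(x)=|x_j-z|+|z-x|$, which forces $z\in[x,x_j]$. Then $x_i$ is the midpoint of $[x,z]$ and $u(x)=h_i-s$, contrary to (\ref{eq:nodesc}).

Hence, for a large fixed $a$, the catenoid $\phi=u(z)-K_a(|\cdot-z|)$ satisfies
$$\phi<u\mbox{ on }\partial B,\qquad\phi(z)=u(z),\qquad\phi(x_i)-u(x_i)=s-K_a(s)=:3\epsilon>0 .$$
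On $B$ put $\zeta_\nu=\min\{(\phi-u_\nu-\epsilon)^+,\epsilon\}$. For large $\nu$ this function vanishes near $\partial B$ and near $z$, and equals $\epsilon$ on a fixed neighbourhood of $x_i$. Testing both equations with it and using (\ref{eq:mono}), we get
$$\omega\epsilon\,a_i(p_\nu)=\int_B\big(V(D\phi)-V(Du_\nu)\big)\cdot D\zeta_\nu\ge\int_B|D\zeta_\nu|^2 .$$
By the Poincar\'e inequality, the last integral is bounded below by a positive constant. This proves the claim.

The denominator $d_{ij}+h_i-h_j$ tends to $0$ along $p_\nu$, so the claim implies $\psi_i(p_\nu)\to\infty$. This contradiction shows that $p\in\cA$.

Thus $\Psi$ is a continuous, injective and proper map between manifolds of the same dimension. Its image is closed, and it is an open map by invariance of domain. The target is connected, so (i) holds. With Step 2 we obtain (ii) and the first part of (iii).

\medskip
{\em Step 4: $\Phi$ is proper if $m=2$.} We use that in the plane a light segment is incompatible with integrability of $(1-|Du|^2)^{-1/2}$; compare \cite{BIMM,DM}. Suppose that $\Phi(p_\nu)$ converges, and pass to limits $p$ and $u$ as in Step 3. Put $w_\nu=(1-|Du_\nu|^2)^{-1/2}$.

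Let $\chi\ge0$ have compact support and equal $1$ on a large disc containing $F$. By Lemma \ref{le:comp}, the convergence is smooth on the support of $D\chi$. Test the equation with $\chi\,\vartheta(u_\nu)$, where $\vartheta$ is nondecreasing, $1$-Lipschitz, vanishes at $0$ and is constant near each of the heights of $p_\nu$. Since the fluxes are bounded, we find
$$\int\chi\,\vartheta'(u_\nu)\,w_\nu|Du_\nu|^2\le C,$$
with $C$ independent of $\nu$ and $\vartheta$. Let $\vartheta'\to1$ away from the heights. As $w_\nu\le1+w_\nu|Du_\nu|^2$, it follows that $\int\chi w_\nu$ is bounded.

If $p\notin\cA$, then $u$ has a light segment. Choose Euclidean coordinates $(\tau,\sigma)$ and a small $\rho>0$ such that $u(\tau,0)=u(0,0)+\tau$ for $|\tau|\le2\rho$. We may assume that the square $|\tau|,|\sigma|\le\rho$ misses $F$ and lies in $\{\chi=1\}$. On this square the Lipschitz condition gives $|u-u(0,0)-\tau|\le\sigma^2/2\rho$. Hence
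$$\int_{-\rho}^\rho(1-\partial_\tau u_\nu)\,d\tau\le\sigma^2/\rho+\epsilon_\nu,\qquad\epsilon_\nu\to0 .$$
Since $w_\nu\ge(2(1-\partial_\tau u_\nu))^{-1/2}$, Jensen's inequality gives $\int_{-\rho}^\rho w_\nu\,d\tau\ge C^{-1}(\sigma^2/\rho+\epsilon_\nu)^{-1/2}$. Integrating in $\sigma$, we see that $\int\chi w_\nu\to\infty$, a contradiction. So $\Phi$ is proper, and it is onto for the same reason as $\Psi$.
\end{proof}

Part (iii) shows that, for fixed $\mathbf x$ and $\bar h$, the charges are analytic coordinates equivalent to the heights and the flux at infinity. For $m\ge3$ we make no claim about the range of $\Phi$. If the end is not required to be horizontal, the moduli space is multiplied by the hyperbolic space of limit normal vectors. By Proposition \ref{pr:complete}, for $m\ge3$ it then accounts for all complete maximal immersions with $n+1$ singular points.

We turn to unmarked graphs. Let $S_j$ denote the symmetric group on $j$ letters.

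\begin{corollary}
The set $\Gg_n$ has a unique analytic structure for which $\sg_1$ is an analytic covering, with $(n+1)!$ sheets. Its topology is that of uniform convergence on compact subsets of $\R^m$.

It has exactly $n+2$ components, indexed by the number $j$ of downward pointing singularities. The $j$-th component is a vector bundle of rank $n+2$ over $\Conf_{n+1}(\R^m)/(S_j\times S_{n+1-j})$. For $m\ge3$ its fundamental group is $S_j\times S_{n+1-j}$. For $m=2$ it is aspherical, and its fundamental group is the preimage of $S_j\times S_{n+1-j}$ in the braid group on $n+1$ strands.
\end{corollary}

\begin{proof}
The group $S_{n+1}$ acts freely on $\cA^*$, and $\Psi$ is equivariant. Use $\log|\psi_i|$ and $\bar h$ as fibre coordinates. Everything except the description of the topology then follows from Theorem \ref{th:main} and the classical properties of configuration spaces \cite{FN}.

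Convergence in $\Gg_n$ implies locally uniform convergence by Theorem \ref{th:Kl}. For the converse we argue as in \cite[Theorem 4.2]{FLS}. Let $u_\nu\to u$ locally uniformly, all graphs being in $\Gg_n$. Each singular point of $u$ is a strict local extremum, so it is a limit of local extrema of $u_\nu$. These are singular by the strong maximum principle, and they account for all $n+1$ singular points. By Lemma \ref{le:comp} the convergence is smooth on a large sphere, so the fluxes at infinity converge too.
\end{proof}

\subsection{The two differentiable structures in $\LL^3$}

Let $m=2$. We recall the facts that we need from \cite{FLS}, numbered as in the arXiv version. Let $\mathcal T_n$ be the space of tuples $v=(z_1,\dots,z_n,r_1,\dots,r_n)$, with $z_1>1$ real, for which the closed discs of centres $z_j$ and radii $r_j$, $0\le j\le n$, are disjoint. Here $z_0=0$ and $r_0=1$. Let $\Omega(v)$ be the complement of these discs in $\overline\C$.

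Each marked graph has a unique suitably oriented conformal harmonic parameterization $X:\overline{\Omega(v)}\setminus\{\infty\}\to\LL^3$ sending the $j$-th circle to $q_j$. Its stereographically projected Gauss map $g$ is holomorphic on $\Omega(v)$, with $g(\infty)=0$. On the circles, $g'\ne0$ and $dX_3\ne0$. The function $\partial_zX$ is holomorphic at $\infty$, and its value there is nonzero and horizontal \cite[Section 2]{FLS}.

There are a smooth finite covering $\mathcal S_n\to\mathcal T_n$, whose points are certain pairs $(v,D)$, and a bijection
$$\cE:\Mg_n\to\mathcal S_n\times\R^3\times\Sp^1\times\R^*,\qquad\cE=\big((v,D),\,q_0,\,g(1),\,2\partial_zX_3(1)\big),$$
where $D$ is the divisor of zeros of $g$ with $\infty$ removed once \cite[Theorem 3.1, Proposition 4.1]{FLS}. After a smooth identification of the domains, $X$ and $g$ depend smoothly on the value of $\cE$. Their derivatives with respect to it are jointly $C^2$ up to the circles, and $\sg_2\circ\cE^{-1}$ is smooth \cite[Proposition 4.2, Remark 4.2]{FLS}. The next theorem answers the question raised after \cite[Theorem 4.2]{FLS}.

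\begin{theorem}\label{th:two}
The map $\sg_2\circ\cE^{-1}$ is a diffeomorphism onto $\cA^*$. Hence $\cE$ and $\sg_2$ induce the same differentiable structure on $\Mg_n$.
\end{theorem}

\begin{proof}
The map is a smooth bijection between manifolds of dimension $3n+4$, so it suffices to show that its differential is injective. Take a smooth curve in its domain, with associated $v_t$, $X_t$, $g_t$ and $p_t\in\cA^*$. Dots denote derivatives at $t=0$, and we put $\Omega=\Omega(v_0)$. Assume that $\dot p=0$.

Write $X_t=(Y_t,u_{p_t}\circ Y_t)$, and define a vector field $\xi$ on $\Omega\setminus\{\infty\}$ by $\dot Y=dY(\xi)$. We regard $\xi$ as a complex function. By Theorem \ref{th:analytic}, the $t$-derivatives of $u_{p_t}$ and $Du_{p_t}$ vanish at $t=0$ outside $F$. Since $g_t$ is a fixed function of $Du_{p_t}\circ Y_t$, we obtain
$$\dot X=dX(\xi),\qquad\dot g=g'\xi .$$
The second identity shows that $\xi$ is holomorphic and extends to a $C^1$ function up to the circles. By Cauchy's formula on a large circle, $\partial_z\dot X$ is bounded near $\infty$, so $\dot Y=O(|z|)$. As $dY$ has an invertible limit at $\infty$, also $\xi=O(|z|)$. Thus $\xi=\lambda z+\xi_0$, with $\lambda\in\C$ and $\xi_0$ holomorphic on all of $\Omega$.

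Differentiating $X_t(z_j(t)+r_j(t)e^{i\vartheta})=q_j(t)$ gives $dX(\xi+\dot z_j+\dot r_je^{i\vartheta})=0$ on the $j$-th circle. There the kernel of $dX_3$ is the tangent line, so
\begin{equation}\label{eq:circle}
\re\big(e^{-i\vartheta}(\xi+\dot z_j)\big)+\dot r_j=0 .
\end{equation}

We show that $\xi_0$ is constant, by an infinitesimal version of the index argument for the rigidity of circular domains (see \cite{HS}). Otherwise $\xi_0(\Omega)$ is open, and contains a value $\mu$ outside the null set $\xi_0(\partial\Omega)$. By (\ref{eq:circle}), on each circle the real part of $e^{-i\vartheta}(\xi_0-\mu)$ is a trigonometric polynomial in $\vartheta$ of degree at most one. It vanishes identically or has at most two zeros. Hence $e^{-i\vartheta}(\xi_0-\mu)$ has winding number at least $-1$, and $\xi_0-\mu$ has nonnegative winding number along each counterclockwise circle. The boundary orientation of $\Omega$ is clockwise, so the argument principle shows that $\xi_0-\mu$ has no zeros in $\Omega$. This is a contradiction.

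Now (\ref{eq:circle}) for $j=0$ gives $\xi_0=0$ and $\re\lambda=0$. For the other indices it gives $\dot r_j=0$ and $\dot z_j=-\lambda z_j$. Since $z_1\neq0$ and $\dot z_1$ are real, $\lambda=0$. Therefore $\dot v=0$, $\dot X=0$ and $\dot g=0$. As $\mathcal S_n\to\mathcal T_n$ is a local diffeomorphism, all components of $\cE$ have zero derivative along the curve.
\end{proof}

Finally, let $\hat\Mg_n$ be the quotient of $\Mg_n$ by the group generated by translations, rotations about vertical axes, homotheties and reflections in horizontal planes. It carries the analytic structure for which the projection is a submersion \cite[Corollary 4.1]{FLS}.

\begin{corollary}\label{co:quot}
For $m=2$, the manifold $\hat\Mg_n$ is analytically diffeomorphic to
$$\Conf_{n-1}(\C\setminus\{0,1\})\times(0,\infty)\times(\R^*)^n ,$$
and is diffeomorphic to $\mathcal S_n$. It has exactly $2^n$ components, and they are simply connected only when $n=1$.
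\end{corollary}

\begin{proof}
In the coordinates $\Phi$ the group acts by
$$x_i\mapsto\lambda x_i+\mu,\qquad a_i\mapsto\pm|\lambda|a_i,\qquad\bar h\mapsto\pm|\lambda|\bar h+\beta,$$
with $\lambda\in\C\setminus\{0\}$, $\mu\in\C$, $\beta\in\R$ and a common sign. The action is free, and $\{x_0=0,\ x_1=1,\ \bar h=0,\ a_0>0\}$ is a global slice. By Theorem \ref{th:two}, the first component of $\cE$ is a submersion onto $\mathcal S_n$. Its fibres are the orbits \cite[Lemma 4.2]{FLS}.
\end{proof}

The number $2^n$ is also stated in \cite{Fe} as the number of components of the space of marked graphs. It is the correct count for $\hat\Mg_n$, where reflection identifies opposite choices of directions, while $\Mg_n$ itself has $2^{n+1}$ components. The derivation in the arXiv version of \cite{Fe} uses the simple connectivity of $\mathcal T_n$, which fails for $n\ge2$, since one disc can circle another. Corollary \ref{co:quot} does not rely on it. Combined with the theorem of \cite{Fe} that $\mathcal S_n\to\mathcal T_n$ has $2^n$ sheets, it shows that this covering is nevertheless trivial.

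\end{document}
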